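\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\tb}{\tilde{\mathsf b}}
\allowdisplaybreaks

\title{A Sharp Density Threshold for Structured Variational Inference\\ in Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variational inference with pairwise structure (VIPS) was introduced by Yin, Wang and Sarkar to show that dependence in the variational family can remove the need for a good initialization. For the two-class stochastic blockmodel they proved recovery from a random start when the average degree $d$ is at least of order $\sqrt n\log n$, using a fresh part of the graph in each early iteration. We determine the behavior of the algorithm in the whole range $1\ll d\ll n$, without splitting the graph. The probability of exact recovery is $2\Phi(-K\sqrt{n/d^3})+o(1)$ for an explicit $K>0$. Hence VIPS succeeds with high probability if and only if $d\gg n^{1/3}$. When it succeeds, we find the exact exponent of its error. When it fails, it falls into an approximate cycle of period six and remains uncorrelated with the communities forever.
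\end{abstract}

\section{Introduction}
Variational inference replaces a posterior computation by an optimization problem over a tractable family of distributions \cite{blei}. The problem is usually non-convex, so guarantees for its global optimum \cite{bickel} need not describe what an iterative algorithm returns. The stochastic blockmodel (SBM) is a standard place to study this gap.

The theory is well developed when the initialization is informative. Zhang and Zhou \cite{zz} showed that batch mean-field updates reach the minimax rate from a warm start. Li and Le \cite{lile} treated thresholded updates on sparse graphs, starting from labels correlated with the truth. Liu, Wang and Yue \cite{lwy} obtained the optimal error exponent in general SBMs from a spectral start.

Much less is known for an uninformative start. Mean-field updates can then converge to trivial stationary points \cite{mswy}, and they are known to succeed for a fraction of random starts when the average degree satisfies $d\gg\sqrt n\log n$ \cite{swm}. Yin, Wang and Sarkar \cite{yws} paired the nodes at random and allowed dependence inside each pair. They proved that the resulting algorithm, VIPS, succeeds with probability tending to one when $d=\Omega(\sqrt n\log n)$. Their proof runs the first six iterations on six separate parts of the edge set. To our knowledge, no guarantee from an uninformative start has been proved for these algorithms at lower density.

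The natural conjecture is that VIPS, run on the whole graph, works whenever $d\to\infty$. We disprove this and find the true range. VIPS recovers every label with high probability when $d\gg n^{1/3}$, and does no better than guessing when $1\ll d\ll n^{1/3}$. For $d\asymp n^{1/3}$ we compute the limiting success probability.

Our analysis has a parallel in majority dynamics on random graphs, where a small lead grows by a factor of order $\sqrt d$ per round \cite{bcott,cklt}. The degree $n^{1/3}$ appears there as the limit of arguments that follow three rounds \cite{jaffe,kt}, and Goel and Sah \cite{gs} removed that limit by a linear response analysis. For VIPS the barrier belongs to the algorithm: if the signal is still small after three steps, the fourth step erases it.

We use three ideas from earlier work. The signal-plus-noise decomposition, and the exact balance of the first two iterates, come from \cite{yws}. The Gaussian description of the iterates is a form of state evolution \cite{bolt,bm,wzf}, which we prove for paired nodes by a leave-one-out argument in the spirit of \cite{bhx}. The final contraction is of the standard kind used in \cite{zz,cklt}.

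Section~\ref{sec:prelim} defines the model and the algorithm. Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} discusses their scope. Complete proofs are in the appendices.

\section{Preliminaries and the Algorithm}\label{sec:prelim}
\subsection{Preliminaries}
The labels $\sigma\in\{\pm1\}^n$ define two communities $V_+,V_-$ of size $n/2$. Edges are independent, with probability $p$ inside a community and $q<p$ across. The adjacency matrix is $A$. Put
\[
d=\frac{n(p+q)}2,\qquad \kappa=\frac{p-q}{p+q}.
\]
\emph{Throughout, $d\to\infty$, $d=o(n)$, and $\kappa$ stays in a compact subset of $(0,1)$.} This is the setting $p\asymp q\asymp p-q\asymp\rho_n\to0$ of \cite{yws}, with the density condition relaxed to $n\rho_n\to\infty$.

We write $\Phi,\varphi$ for the standard normal distribution function and density, $u^+=\max(u,0)$, and ``whp'' for ``with probability tending to one''. The constant $C$ may change from line to line.

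\subsection{Variational inference with pairwise structure (VIPS)}
The nodes are matched uniformly at random into ordered pairs $(z_i,y_i)$, $i\le n/2$. Let $P_1=\{z_i\}$ and $P_2=\{y_i\}$. Let $C_{++},C_{+-},C_{-+},C_{--}$ be the classes of pairs according to $(\sigma_{z_i},\sigma_{y_i})$. The pairs in $C_{+-}\cup C_{-+}$ are called \emph{mixed}.

The variational distribution is a product over pairs. On pair $i$ it gives the configurations $--,+-,-+,++$ the probabilities
\[
(Q_i^{00},Q_i^{10},Q_i^{01},Q_i^{11})\propto(1,e^{2ta_i},e^{2tb_i},e^{2tc_i}),\qquad t=\frac12\log\frac{p(1-q)}{q(1-p)}.
\]
We call $a,b,c$ the logits; they are $\theta^{10},\theta^{01},\theta^{11}$ of \cite{yws} divided by $2t$. Let $u_v$ be the marginal probability of label $+$ at node $v$, and let $x=2u-\one$. With $\bar v$ the partner of $v$, define
\[
\lambda=\frac1{2t}\log\frac{1-q}{1-p},\qquad H(x)_v=\sum_{w\ne v,\bar v}(A_{vw}-\lambda)x_w,\qquad J_i=A_{z_iy_i}-\lambda .
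\]

\medskip\noindent\textbf{VIPS} (Algorithm 1 of \cite{yws}). Start from $a=b=c=0$ and a vector $u^0$ with i.i.d.\ entries, independent of the graph and the pairing. At step $k=1,2,\dots$, set for all $i$
\[
\begin{cases}
a_i\leftarrow H(x^{k-1})_{z_i}-J_i & k\equiv1\pmod 3,\\
b_i\leftarrow H(x^{k-1})_{y_i}-J_i & k\equiv2\pmod 3,\\
c_i\leftarrow H(x^{k-1})_{z_i}+H(x^{k-1})_{y_i} & k\equiv0\pmod 3.
\end{cases}
\]
Keep the other two logits and recompute the marginals $u^k$ and $x^k$. Three steps form one \emph{meta iteration}. Every step uses the whole graph.
\medskip

Let $A^\circ$ be $A$ with the entries $A_{v\bar v}$ set to zero, and let $W=A^\circ-\E A^\circ$, where the pairing is held fixed. Define the \emph{imbalance} $m(x)=\langle x,\one\rangle/n$ and the \emph{overlap} $r(x)=\langle x,\sigma\rangle/n$. Then
\begin{equation}\label{eq:dec}
H(x)_v=\kappa d\,s_{\sigma_v}(x)+(Wx)_v+O(d/n),\qquad s_\pm=\gamma m\pm r,\qquad \gamma=\frac{p+q-2\lambda}{p-q}.
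\end{equation}
Since $t=\operatorname{artanh}\kappa+o(1)$ and $\gamma=\coth t-1/t+o(1)$,
\begin{equation}\label{eq:par}
t\asymp1,\qquad \gamma\text{ stays in a compact subset of }(0,1).
\end{equation}

\section{Main results}\label{sec:main}
We first define the constant $K$. Let $\la,G'\sim N(0,1)$, $G\sim N(0,5/9)$ and uniform signs $\epsilon_z,\epsilon_y$ be independent. Put
\[
\omega=\tfrac23\varphi(0),\quad \lb=G+\omega\epsilon_y,\quad f(a)=1_{a>0}-\tfrac131_{a<0},\quad F(a,b)=1_{a>b^+}-1_{b>a^+}.
\]
With $F=F(\la,\lb)$, let $k_0=-\frac12\E[\epsilon_yF]$, $k_1=\E[f(\la)F]$, $\omega_0=\frac12\E[\la F]$ and $\omega_1=-\frac9{10}\E[GF]>0$. Set
\begin{equation}\label{eq:c}
\lc=k_0\la+\tfrac95k_1G+\omega_0(\epsilon_z+\epsilon_y)+\nu G',\qquad \nu^2=\tfrac32-k_0^2-\tfrac95k_1^2,
\end{equation}
\[
\Lambda(u)=\PP\big(\lc+u>\max(0,\la,\lb)\big)-\PP\big(\max(\la,\lb,\lc+u)<0\big).
\]
None of these objects depends on the model. By Lemma~\ref{lem:ineq} below, the equation
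\begin{equation}\label{eq:root}
(1-\gamma)\Lambda(2\eta)-(1+\gamma)\Lambda(-2\eta)-2\gamma\Lambda(0)=0
\end{equation}
has a unique root $\eta_*>0$. Let $K=\eta_*/(\omega\omega_1\kappa^3)$. It is bounded away from $0$ and $\infty$.

For $\eps>0$, consider two events.
\begin{itemize}
\item \emph{Recovery}, $\mathcal S(\eps)$. For some $z^*\in\{\one_{V_+},\one_{V_-}\}$, we have $\|u^k-z^*\|_1\le\eps n$ for all $k\ge6$, and
\begin{equation}\label{eq:rate}
e^{-(1+\eps)tn(p-q)}\le|u^k_v-z^*_v|\le e^{-(1-\eps)tn(p-q)}\qquad\text{for all $v$ and all }k\ge15 .
\end{equation}
\item \emph{Cycling}, $\mathcal F(\eps)$. We have $|r(x^k)|\le\eps$ for all $k\ge4$, and
\[
\|u^{6l}-\one_{P_1}\|_1\le\eps n,\qquad \|u^{6l+3}-\one\|_1\le\eps n\qquad\text{for all }l\ge1 .
\]
\end{itemize}
On $\mathcal F(\eps)$, the $\ell_1$ distance from $u^k$ to either labeling of the truth is at least $(1-\eps)n/2$ for all $k\ge4$.

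\begin{theorem}[Behavior at every density]\label{thm:main}
Let the entries of $u^0$ be i.i.d.\ Bernoulli$(1/2)$. There is a sequence $\eps_n\to0$ such that
\[
\PP(\mathcal S(\eps_n))=2\Phi\Big(-K\sqrt{n/d^3}\Big)+o(1),\qquad \PP(\mathcal F(\eps_n))=1-\PP(\mathcal S(\eps_n))+o(1).
\]
In particular, VIPS recovers the communities whp if and only if $d/n^{1/3}\to\infty$, and it cycles whp if and only if $d/n^{1/3}\to0$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{yws} assumes $\rho_n=\Omega(n^{-1/2}\log n)$, is proved with graph splitting, and gives the error $n\exp(-\Omega_P(n\rho_n))$. Theorem~\ref{thm:main} replaces the condition by the necessary and sufficient one $\rho_n\gg n^{-2/3}$, removes the splitting, and identifies the exponent. Our proof gives \eqref{eq:rate} from $k=12$ on if $d\gg n^{1/3}$, and from $k=9$ on if $d\gg\sqrt n$. The latter is one meta iteration more than the split-graph analysis needs.
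\end{remark}

\begin{proof}[Proof sketch]
While $c=0$, the two entries of $x$ on each pair cancel. So $m(x^1)=m(x^2)=0$, and only the overlap is amplified. With $Z=\sqrt n\,r(x^0)$ and $d\ll\sqrt n$, we show
\[
r(x^1)\sim\omega\kappa Z\sqrt{d/n},\qquad r(x^2)\sim\omega\omega_1\kappa^2Zd/\sqrt n .
\]
After step 3, the logits divided by $\sqrt d$ behave like $(\la,\lb,\lc+\eta(\sigma_z+\sigma_y))$, where $\eta=\omega\omega_1\kappa^3Z\sqrt{d^3/n}$. This step creates an imbalance of order one, which competes with the overlap in \eqref{eq:dec}. If $|\eta|>\eta_*$, the overlap wins and the next three steps find the communities. If $|\eta|<\eta_*$, step 4 makes $a_i$ large and positive for almost all $i$. Then $u^4\approx\one_{P_1}$ and the signal is lost. The details, including larger $d$, are in Appendices~\ref{app:A} and~\ref{app:B}.
\end{proof}

The next proposition shows that the loss is permanent. Call the state after a step $k\equiv1\pmod3$ an \emph{$\alpha$-reset} if $a_i-\max(0,b_i,c_i)\ge\alpha d$ for all but $nd^{-10}$ pairs.

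\begin{proposition}[A stable cycle]\label{prop:cycle}
Let $d=o(\sqrt n)$, and fix $\eps>0$ and a sufficiently small $\alpha>0$. Whp the following holds simultaneously for all states. If step $k$ ends in an $\alpha$-reset, then so does step $k+6$. Moreover, $u^k,u^{k+1},u^{k+2}$ are within $\eps n$ of $\one_{P_1}$ in $\ell_1$, $u^{k+5}$ is within $\eps n$ of $\one$, and $|r(x^{k+j})|\le\eps$ for $0\le j\le5$.
\end{proposition}

An off-center start reaches this cycle in a larger range of densities.

\begin{cor}\label{cor:mu}
Let the entries of $u^0$ be i.i.d.\ from a fixed law on $[0,1]$ with mean $\mu\ne1/2$, and let $d=o(\sqrt n)$. Then VIPS whp enters the cycle of Proposition~\ref{prop:cycle} by step 4, and $\sup_{k\ge4}|r(x^k)|\to0$ in probability.
\end{cor}

Thus the density condition in Corollary 1 and Proposition 1(ii) of \cite{yws} cannot be weakened by more than its logarithmic factor. Finally, the true parameters are not needed.

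\begin{proposition}[Parameter robustness]\label{prop:robust}
All the results above hold if VIPS is run with any deterministic $t,\lambda$ satisfying \eqref{eq:par}, with $\gamma$, $K$ and \eqref{eq:rate} computed from these values.
\end{proposition}

\section{Discussion and Generalizations}\label{sec:disc}
The pair structure keeps the iterates exactly balanced until $\theta^{11}$ is first updated. This gives the initial overlap $n^{-1/2}$ three amplifications by a factor of order $\sqrt d$, which explains the threshold $d^3\asymp n$.

The failure is asymptotic, and it does not conflict with the simulations in \cite{yws} at degrees such as $50$ and $70$. A reset requires $\kappa\gamma d$ to dominate noise of size $\sqrt d$, and $\kappa\gamma\approx0.04$ when $p/q=2$.

We have not treated $p-q=o(p)$, jointly updated parameters, or off-center starts with $d\gtrsim\sqrt n$. The proof suggests two changes to the algorithm that might lower the threshold. One is to delay the first update of $\theta^{11}$, and the other is to take $\lambda=(p+q)/2$, so that $\gamma=0$. We prove nothing about either.

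\appendix
\section{Analysis of the First Meta Iteration}\label{app:A}
It suffices to prove each result for a fixed small $\eps$, and along a further subsequence of any given subsequence. So we assume that $t,\kappa,\gamma$ converge, and use the same letters for their limits.

In the setting of Theorem~\ref{thm:main} we condition on the pairing and on $x^0$. The \emph{type} of pair $i$ is $\tau_i=(\sigma_{z_i},\sigma_{y_i},x^0_{z_i},x^0_{y_i})$. Each of the 16 types occurs $n/32+O_P(\sqrt n)$ times, and $\sqrt n\,r(x^0)$ is asymptotically standard normal. By Skorokhod representation, and replacing $\sigma$ by $-\sigma$ if needed, we may take the types deterministic, with counts $n/32+O(\sqrt n)$ and
\[
\sqrt n\,r(x^0)\to Z>0,\qquad \omega\kappa^2Z\frac d{\sqrt n}\to\beta\in[0,\infty],\qquad \omega\omega_1\kappa^3Z\sqrt{\frac{d^3}n}\to\eta\in[0,\infty].
\]
The limiting type $(\sigma_z,\sigma_y,\epsilon_z,\epsilon_y)$ consists of four independent signs.

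In this appendix, $a_i,b_i,c_i$ are the logits computed at steps $1,2,3$. We have
\[
x^1_{z_i}=-x^1_{y_i}=f_t(a_i),\quad x^2_{z_i}=-x^2_{y_i}=F_t(a_i,b_i),\quad F_t(a,b)=\frac{e^{2ta}-e^{2tb}}{2+e^{2ta}+e^{2tb}},\quad f_t=F_t(\cdot,0).
\]
The function $f_t$ increases from $-1/3$ to $1$. Differentiation gives
\begin{equation}\label{eq:der}
|\partial_aF_t|\le Ce^{-2t|a-b^+|},\qquad |\partial_bF_t|\le Ce^{-2t|b-a^+|}.
\end{equation}
On the scale $\sqrt d$, the functions $f_t,F_t$ converge to $f,F$ away from the discontinuities of the latter. We also use
\[
\psi(u)=-\E F(\la,u)=\begin{cases}-\frac12&u<0,\\2\Phi(u)-1&u>0,\end{cases}\qquad
\chi(u)=\E f(\la)F(\la,u)=\begin{cases}\frac12&u<0,\\\frac53-2\Phi(u)&u>0.\end{cases}
\]
Derivatives of such functions under Gaussian expectations are distributional. In particular, $\omega_1=\frac12\E\psi'(\lb)$.

We begin with bounds that hold for vectors depending on the graph.

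\begin{lemma}[Uniform bounds]\label{lem:graph}
Whp, for all $\xi\in[-2,2]^n$:
\begin{enumerate}
\item[(a)] $\|W\xi\|_1\le C\sqrt{dn\|\xi\|_1}+Cn$;
\item[(b)] $\|H(\xi)\|_1\le Cd\|\xi\|_1+ne^{-d/C}$;
\item[(c)] if $\|\xi\|_1\le nd^{-5}$ and $L\ge d^{1/4}$, then $\#\{v:|H(\xi)_v|\ge L\}\le C\|\xi\|_1/L+ne^{-d/C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Bernstein's inequality and a union bound over $4^n$ choices give $|\one_S^\top W\one_T|\le C\sqrt{dn|T|}+Cn$ for all sets $S,T$. Integrate over the level sets of the positive and negative parts of $\xi$, and use Jensen's inequality.

(b) By the Chernoff and Markov inequalities, the degrees exceeding $3d$ sum to at most $ne^{-d/C}$ whp. So $\|A|\xi|\|_1\le3d\|\xi\|_1+2ne^{-d/C}$. Also $|H(\xi)_v|\le(A|\xi|)_v+p\|\xi\|_1$.

(c) Whp every set of $j\le2nd^{-3}$ nodes spans at most $3j$ edges, since the union bound is $\sum_j(Cd^3j^2/n^2)^j=o(1)$. The nodes to be counted lie in $S=\{v:(A|\xi|)_v\ge L/2\}$, and $|S|\le nd^{-3}$ by the proof of (b). For $s\ge d^{-2}$, the set $T_s=\{|\xi|>s\}$ also has at most $nd^{-3}$ nodes, so $\one_S^\top A\one_{T_s}\le6(|S|+|T_s|)$. Hence
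\[
\tfrac L2|S|\le\int_0^2\one_S^\top A\one_{T_s}\,ds\le d^{-2}\big(3d|S|+ne^{-d/C}\big)+12|S|+6\|\xi\|_1 .\qedhere
\]
\end{proof}

By (a), the noise in \eqref{eq:dec} is $o(d)$ at all but $o(n)$ nodes, for every $x$. For a \emph{fixed} bounded $\xi$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\PP(|(W\xi)_v|>\eps d)\le2e^{-\eps^2d/C}\qquad(0<\eps<1).
\end{equation}

We also need a description of a single sum. Let $x\in\{\pm1\}^n$ be fixed, and suppose each value of $(\sigma_w,x_w)$ occurs $n/4+O(\sqrt n)$ times. For each $v$, select the same number $n/4-O(\sqrt n)$ of nodes of each of the four kinds, avoiding $v$ and $\bar v$. Splitting the sum into selected and remaining nodes gives
\begin{equation}\label{eq:split}
(A^\circ x)_v=N_v+e_v,\qquad \E|e_v|=O(d/\sqrt n),\qquad \E e_v^2=O(d/\sqrt n+d^2/n),
\end{equation}
with independent integer-valued summands. All $N_v$ have the law of one symmetric variable $N$. This law is log-concave, and its characteristic function is at most $e^{-du^2/C}$ on $[-\pi,\pi]$. Fourier inversion gives
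\begin{equation}\label{eq:llt}
\PP(N=j)=d^{-1/2}\big(\varphi(j/\sqrt d)+o(1)\big)\qquad\text{uniformly in }j\in\mathbb Z .
\end{equation}
By unimodality, $(A^\circ x)_v$ is therefore within total variation $O(\sqrt{d/n})$ of $N$.

The next two lemmas follow the overlap while it is small.

\begin{lemma}[First step]\label{lem:one}
Let $u_0=\frac12\varphi(0)\kappa Z\sqrt{d/n}$ and
\[
U(u)=\frac1n\sum_j\sigma_{z_j}1_{a_j>u},\qquad \tilde U(u)=\frac1n\sum_j\sigma_{y_j}1_{a_j>u}.
\]
Then $\E|U(u)-u_0|+\E|\tilde U(u)|$ is $O(\sqrt{d/n})$ uniformly in $u$, and is $o(\sqrt{d/n})$ for fixed $u$. Consequently, $r(x^1)=(1+o_P(1))\,\omega\kappa Z\sqrt{d/n}$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:split} to $x^0$ and absorb $-A_{z_jy_j}$ into the remainder. This gives $a_j=N+e_j+\mu_j$. Here $\mu_j=O(d/\sqrt n)$ is deterministic and depends on $j$ only through $(x^0_{z_j},x^0_{y_j})$, and
\[
\E e_j=d\,m(x^0)+\kappa d\,r(x^0)\sigma_{z_j}+O(d/n).
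\]
By \eqref{eq:llt}, the difference $\PP(a_j>u)-\PP(N+\mu_j>u)$ is $O(\sqrt{d/n})$ uniformly in $u$. For fixed $u$ it equals $\varphi(0)\E e_j/\sqrt d+o(\sqrt{d/n})$, because $\E[|e_j|;|e_j|>\delta\sqrt d]=o(d/\sqrt n)$ for each $\delta>0$. Summing over types gives the required bounds on the means of $U-u_0$ and $\tilde U$.

Two logits $a_i,a_j$ share one edge variable. It changes each indicator with probability $O(d^{-1/2})$, so the indicators have covariance $O(p/d)=O(1/n)$. Thus $U(u)$ and $\tilde U(u)$ have variance $O(1/n)$. Finally,
\[
r(x^1)=\int(U-\tilde U)f_t'\,du+O(n^{-1/2})=\tfrac43u_0(1+o_P(1)).\qedhere
\]
\end{proof}

The same covariance bound shows that $n^{-1}\sum_jg(a_j)$ has variance $O(1/n)$ whenever $g$ has bounded variation.

\begin{lemma}[Second step]\label{lem:two}
If $d=o(\sqrt n)$, then $r(x^2)=(1+o_P(1))\,\omega\omega_1\kappa^2Zd/\sqrt n$.
\end{lemma}
\begin{proof}
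We have
\[
b_i=\sum_{j\ne i}(A_{y_iz_j}-A_{y_iy_j})f_t(a_j)-J_i,
\]
and the $a_j$ do not depend on the edges inside $P_2$. The event $\mathcal E=\{\sum_jf_t(a_j)^2\ge n/10\}$ fails with probability $O(1/n)$. On $\mathcal E$, consider a sum of the $f_t(a_j)$ with independent Bernoulli or Poisson coefficients of mean $\asymp d/n$. By the Berry--Esseen theorem it gives mass $O(d^{-1/2})$ to every unit interval, even if a few terms are omitted. We refer to this as anti-concentration.

\emph{Variance.} Switching one edge changes $a_l$ for at most two pairs $l$. By \eqref{eq:der}, it changes $nr(x^2)$ by at most $C+C\sum_lY_l$, where
\[
Y_l=e^{-2t|a_l|}\sum_{i\ne l}(A_{y_iz_l}+A_{y_iy_l})\,e^{-2t|b_i-a_i^+|}.
\]
Expand $Y_l^2$ as a sum over $i,i'$. In each term, condition on all edges except $y_iy_j$ and $y_{i'}y_j$ with $j\notin\{i,i',l\}$. If $i\ne i'$, then $b_i,b_{i'}$ become independent. With $D_l=\sum_{i\ne l}(A_{y_iz_l}+A_{y_iy_l})$, anti-concentration gives
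\[
\E Y_l^2\le C\,\E\Big[e^{-4t|a_l|}\big(D_l^2/d+D_l/\sqrt d+D_l^21_{\mathcal E^c}\big)\Big]=O(\sqrt d).
\]
Here we used $\E e^{-4t|a_l|}=O(d^{-1/2})$ and the exponential tail of $D_l$ beyond $Cd$. The Efron--Stein inequality now gives $\operatorname{Var}r(x^2)=O(d^{3/2}/n)=o(d^2/n)$.

\emph{Reduction of the mean.} Fix $i$ and put $s=\sigma_{y_i}$, $\epsilon=x^0_{y_i}$. Obtain $A'$ from $A$ by resampling all edges that meet pair $i$, and let $a_j'$ be its first logits. Set
\[
\zeta_{z_j}=f_t(a_j'+\epsilon),\qquad \zeta_{y_j}=-f_t(a_j').
\]
Outside an event of probability $O(d^2/n)$, we have $A_{z_iy_i}=0$, and no pair joined to $y_i$ in $A$ has another edge to pair $i$ in $A$ or any edge to it in $A'$. Then $b_i=\lambda+\sum_wA_{y_iw}\zeta_w$.

At a further total variation cost $O(d^2/n)$, replace this sum by $B=\lambda+\sum_w\Pi_w\zeta_w$, where the $\Pi_w$ are independent Poisson variables with means $\frac dn(1+\kappa s\sigma_w)$. Apart from the edge $z_iy_i$, the logit $a_i$ is independent of $B$. By \eqref{eq:der}, \eqref{eq:split} and \eqref{eq:llt}, replacing it by $N$ changes $\E x^2_{y_i}$ by $O(\sqrt{d/n})$. All these errors are $o(d/\sqrt n)$.

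Put $\psi_n(u)=-\E F_t(N,u)$ and $\Gamma(s,\epsilon)=\E[\psi_n(B)\mid A']$, now for all $s\in[-1,1]$. The law of $A'$ does not depend on $i$, so summing over types gives
\begin{equation}\label{eq:mean}
\E r(x^2)=\frac18\sum_{\epsilon=\pm1}\int_{-1}^1\E[1_{\mathcal E}\,\partial_s\Gamma(s,\epsilon)]\,ds+o(d/\sqrt n).
\end{equation}
From here on $\mathcal E,U,\tilde U$ refer to $A'$, and we work on $\mathcal E$.

\emph{The derivative.} Let $\Psi(\zeta)=\E[\psi_n(B+\zeta)-\psi_n(B)\mid A']$. Anti-concentration and \eqref{eq:der} give $|\Psi'|\le Cd^{-1/2}$. Differentiating the Poisson means gives $\partial_s\Gamma=\frac{\kappa d}n\sum_w\sigma_w\Psi(\zeta_w)$. The part of this sum over $P_1$ is given by
\[
\frac1n\sum_j\sigma_{z_j}\Psi(\zeta_{z_j})=\int U(u)\,\Psi'(f_t(u+\epsilon))f_t'(u+\epsilon)\,du+O\big((nd)^{-1/2}\big),
\]
and the part over $P_2$ has a similar form with $\tilde U$. Lemma~\ref{lem:one} and dominated convergence yield
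\begin{equation}\label{eq:dG}
\partial_s\Gamma=\kappa d\,u_0\,[\Psi(1)-\Psi(-\tfrac13)]+o(d/\sqrt n)\qquad\text{in $L^1$, uniformly in }s .
\end{equation}

It remains to find $\Psi(\zeta)$ for $\zeta\in\{1,-\frac13\}$. By Lemma~\ref{lem:one} and \eqref{eq:llt},
\[
\E[B\mid A']=\frac dn\sum_j\big[f_t(a_j'+\epsilon)-f_t(a_j')\big]+O_P(d\sqrt{d/n})=(\omega\epsilon+o_P(1))\sqrt d,
\]
and $\operatorname{Var}(B\mid A')=(\frac59+o_P(1))d$.

Let $\mathcal W=\{z_j:a_j'\operatorname{sgn}\zeta>d^{1/4}\}$. On this set $\zeta_w=\zeta+o(1)$. The variable $\Pi=\sum_{w\in\mathcal W}\Pi_w$ has conditional mean $\ell\asymp d$ whp. The Poisson identity $\E[\Pi_wg(\Pi_w)]=\E\Pi_w\,\E g(\Pi_w+1)$ gives
\[
\E[\psi_n(B)(\Pi-\ell)\mid A']=\ell\,\big(\Psi(\zeta)+o(d^{-1/2})\big).
\]
Given $A'$, the pair $(B,\Pi-\ell)/\sqrt d$ is asymptotically Gaussian, with bounded second moments and covariance $\zeta\ell/d+o(1)$. Also $\psi_n(\sqrt d\,\cdot)\to\psi$ locally uniformly away from $0$. Gaussian integration by parts on the left side therefore gives
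\[
\sqrt d\,\Psi(\zeta)\to\zeta\,\E\psi'(G+\omega\epsilon)\qquad\text{in probability}.
\]
Since $\sqrt d\,\Psi(\zeta)$ is bounded, \eqref{eq:mean} and \eqref{eq:dG} give $\E r(x^2)\sim\frac43\kappa\sqrt d\,u_0\,\omega_1$. This is the stated value.
\end{proof}

Next we find the joint law of the noise terms. For a function $\xi=(\xi_z,\xi_y)$ of the limiting variables of a pair, write
\[
\langle\xi\rangle_s=\tfrac12\,\E\sum_{w\in\{z,y\}}(1+\kappa s\sigma_w)\xi_w .
\]

\begin{lemma}[State evolution]\label{lem:se}
Let $\xi^0\in\{\pm1\}^n$ be deterministic, and suppose the types $\tau_i$ formed from $\sigma,\xi^0$ have a limiting empirical law. Put $g^k=W\xi^k/\sqrt d$. For $k=1,2$, let the two entries of $\xi^k$ on pair $i$ be a fixed function of $\tau_i$ and of the entries of $g^0,\dots,g^{k-1}$ on that pair. Assume that these functions take values in $[-1,1]^2$ and have bounded first and second derivatives.

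Then the empirical law of $(\tau,g^0,g^1,g^2)$ over pairs converges in probability to the law defined recursively by
\[
g^k_v=G^k_v+\sum_{l<k}\big\langle\partial\xi^k_w/\partial g^l_w\big\rangle_{\sigma_v}\xi^l_v,\qquad v\in\{z,y\}.
\]
Given $\tau$, the vectors $(G^k_z)_k$ and $(G^k_y)_k$ are independent centered Gaussians with $\operatorname{Cov}(G^k_v,G^l_v)=\langle\xi^k\xi^l\rangle_{\sigma_v}$.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $I$ be the four nodes of two given pairs. Obtain $\hat W$ from $W/\sqrt d$ by setting their rows and columns to zero, and use hats for the iteration driven by $\hat W$. For $v\in I$ put $R_v=(W_{vw}/\sqrt d)_{w\notin I}$. The entries of these vectors are independent of each other and of $\hat W$. They are centered, bounded by $d^{-1/2}$, and have variances $(1+\kappa\sigma_v\sigma_w+o(1))/n$. Moreover $\|\hat W\|_F^2=O_P(n)$, and the maximal row sum gives $\|\hat W\|^2=O_P(d+\log^2n)=o_P(n)$.

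Outside $I$, Taylor expansion gives
\[
g^0-\hat g^0=e:=\sum_{v\in I}\xi^0_vR_v,\quad \xi^1-\hat\xi^1=D_{10}e+\varrho,\quad g^1-\hat g^1=\sum_{v\in I}\xi^1_vR_v+\hat WD_{10}e+\hat W\varrho .
\]
Here $D_{kl}$ is the Jacobian of $\xi^k$ in $g^l$ at the hatted values. It is bounded and block diagonal over pairs. Given $\hat W$, the blocks $\varrho_j$ are independent, with $\E|\varrho_j|\le C/n$ and $\E|\varrho_j|^2\le C/(nd)$. So, conditionally on $\hat W$,
\[
\E\|\hat W\varrho\|_2^2\le\frac{C\|\hat W\|^2}n+\frac{C\|\hat W\|_F^2}{nd}=o_P(1),\qquad \E\|\hat WD_{10}e\|_2^2\le\frac{C\|\hat W\|_F^2}n=O_P(1).
\]
Thus $\|g^l-\hat g^l\|_2=O_P(1)$ for $l=0,1$, and the induction hypothesis applies to the hatted iteration as well.

For $v\in I$, expand $\xi^k$ in $g^k_v=R_v^\top\xi^k+o(1)$. The second-order terms contribute $O_P(d^{-1/2})$, so
\[
g^k_v=R_v^\top\hat\xi^k+\sum_{l<k}\sum_{v'\in I}\xi^l_{v'}R_v^\top D_{kl}R_{v'}+1_{k=2}\sum_{v'\in I}\xi^0_{v'}R_v^\top D_{21}\hat WD_{10}R_{v'}+o_P(1).
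\]
Each form $R_v^\top MR_{v'}$ here has conditional variance at most $C\|M\|_F^2/(nd)=o_P(1)$. Its conditional mean is zero unless $v=v'$, and then it is $\sum_wM_{ww}\operatorname{Var}(R_{vw})$. For $M=D_{kl}$ this converges to the stated coefficient. For $M=D_{21}\hat WD_{10}$ it is zero, because the diagonal blocks of $\hat W$ vanish.

Lindeberg's theorem applies jointly to the linear terms $R_v^\top\hat\xi^l$, $l\le k$. So the two pairs are asymptotically independent and have the stated laws. Chebyshev's inequality gives convergence of the empirical law.
\end{proof}

We apply this lemma to updates such as $f_t,F_t$, whose limits on the scale $\sqrt d$ are constant off finitely many hyperplanes. In every application their arguments are, given $\tau$, independent nondegenerate Gaussians in the limit. The lemma extends to such updates, with $o_P(1)$ errors allowed in the arguments, as follows. Mollify the limiting functions at scale $\delta$, and compare the actual iterates $x^k$ with the smooth ones $\xi^k$. By induction and Lemma~\ref{lem:graph}(a), both $\|x^k-\xi^k\|_1/n$ and $\|W(x^k-\xi^k)\|_1/(n\sqrt d)$ vanish in probability as $n\to\infty$ and then $\delta\to0$. The coefficients converge by Gaussian integration by parts.

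\begin{lemma}[The first three logits]\label{lem:law}
Let $\beta<\infty$ and $\tb=\lb+\beta\sigma_y$. Define
\begin{align*}
\omega_0&=\tfrac12\E[\la F(\la,\tb)],& k_0(s)&=\tfrac12\E[(1+\kappa s\sigma_y)\epsilon_y\psi(\tb)],\\
\Delta&=\kappa\,\E[\sigma_y\psi'(\tb)],& k_1(s)&=\E[(1+\tfrac12\kappa s\sigma_y)\chi(\tb)].
\end{align*}
On each mixed class, and on every class if $\beta=0$, the empirical law of
\[
d^{-1/2}\big(a_i,\ b_i,\ c_i-\kappa d\,r(x^2)(\sigma_{z_i}+\sigma_{y_i})\big)
\]
converges in probability to that of $(\la,\tb,\lc+\sigma_z\Delta f(\la))$. Here $\lc$ is given by \eqref{eq:c} with this $\omega_0$, $k_0=k_0(\sigma_z)$ and $k_1=k_1(\sigma_y)$. The first two coordinates converge on every class. If $\beta=0$, then $\Delta=0$ and the coefficients are those of Section~\ref{sec:main}.
\end{lemma}
\begin{proof}
The signal terms come from \eqref{eq:dec}, Lemma~\ref{lem:one} and $m(x^1)=m(x^2)=0$. For the noise, use Lemma~\ref{lem:se} with $\la=g^0_z$, $\xi^1_z=-\xi^1_y=f(\la)$ and $\xi^2_z=-\xi^2_y=F(\la,g^1_y+\beta\sigma_y)$.

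We have $\langle(\xi^1)^2\rangle_s=\frac59$, $\langle\xi^1\xi^0\rangle_s=0$ and $\frac12\E f'(\la)=\omega$. Hence $g^1_y=\lb$. Next,
\[
\langle\xi^2\xi^0\rangle_s=k_0(s),\qquad\langle\xi^2\xi^1\rangle_s=k_1(s),\qquad\langle(\xi^2)^2\rangle_++\langle(\xi^2)^2\rangle_-=\tfrac32,
\]
and the last two summands are equal if $\beta=0$. The coefficient of $\xi^0_v$ in $g^2_v$ is $\omega_0$. The coefficient of $\xi^1_v$ is $\frac12\E\psi'(\tb)+\frac12\sigma_v\Delta$. Add $g^2_z$ and $g^2_y$, and regress their Gaussian part on $(\la,G)$.
\end{proof}

Two inequalities decide the contest between imbalance and overlap.

\begin{lemma}\label{lem:ineq}
(a) $\Lambda(0)>0$.

(b) For $\beta<\infty$, using the law of Lemma~\ref{lem:law} on the indicated class, put
\[
p_{+-}=\PP\big(\la^+>\max(\lb-\beta,\lc+\Delta f(\la))\big),\qquad p_{-+}=\PP\big((\lb+\beta)^+>\max(\la,\lc-\Delta f(\la))\big).
\]
Then $S:=\frac12\PP(\lb<\beta)+p_{+-}+p_{-+}>1$.

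(c) Equation \eqref{eq:root} has a unique root $\eta_*>0$, which is continuous in $\gamma\in(0,1)$.
\end{lemma}
\begin{proof}
\emph{Bounds on the coefficients.} We have $\omega^2=2/(9\pi)$ and $\omega<0.266$. The density $p_\lb$ of $\lb$ is even and at most $0.5353$. It is unimodal because $\omega^2<5/9$. The inequality $\E|sG'+\omega|\le\sqrt{2/\pi}\,(s+\omega^2/(2s))$ gives
\[
\E|\lb|\le0.793\sqrt{2/\pi},\qquad \E|\la-\lb|\le1.276\sqrt{2/\pi}.
\]
Let $D=\PP(|\lb|<\beta)$. We claim that
\begin{equation}\label{eq:coef}
\begin{gathered}
0\le\omega_0\le0.3,\qquad 0\le k_0\le0.11,\qquad-\tfrac18\le k_1\le0.52,\\
k_1(-)\ge\max(0,\,0.24-D),\qquad 0\le\Delta\le\varphi(0)D .
\end{gathered}
\end{equation}
These bounds imply $\nu>1$. They are checked as follows.
\begin{itemize}
\item $\E[\la F(\la,u)]$ equals $\varphi(0)$ for $u<0$ and $2\varphi(u)$ for $u>0$. Hence $0\le\omega_0\le\frac34\varphi(0)$.
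\item $\psi$ is nondecreasing with total increase $\frac32$. Hence $0\le k_0\le\frac34\omega\cdot0.5353$.
\item $\chi\le\frac12+\frac161_{(0,\,0.211)}$ gives $k_1\le0.52$.
\item $\chi\ge\frac12-\frac561_{(0,\infty)}$ gives $k_1(s)\ge\frac1{12}-\frac5{24}\kappa sD$.
\item $\chi(u)\ge\max(-\frac13,\frac12-0.8u^+)$, a monotone function of total variation $\frac56$. Every interval of length $\beta$ has $p_\lb$-mass at most $D$. Hence $k_1\ge\frac12-0.4\,\E|\lb|-\frac56D\ge0.24-D$.
\item $\Delta=\kappa\int_0^\infty\varphi(u)[p_\lb(u-\beta)-p_\lb(u+\beta)]\,du$. The bracket is nonnegative and integrates to $D$.
\end{itemize}

(a) Here $\beta=0$. Let $T=\max(0,\la,\lb)$. By symmetry, $\E T=\frac14\E(|\la|+|\lb|+|\la-\lb|)\le0.613$. The variable $\lc$ is symmetric, and its density given $(\la,\lb)$ is at most $\varphi(0)$. So
\[
\PP(\lc>T)\ge\tfrac12-0.613\,\varphi(0)>\tfrac14=\PP(\la<0,\lb<0),
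\]
which proves (a).

(b) \emph{Removing the shifts.} Deleting the terms with $\Delta$ raises $p_{+-}+p_{-+}$ by at most $(\frac12+\frac16)\varphi(0)\Delta\le0.107D$. Deleting $\beta$ from the two events can only lower their probabilities.

\emph{Passing to Gaussians.} We replace $\epsilon_y,\epsilon_z$ by standard normal variables. By Cauchy--Schwarz in $L^2(\varphi)$, the total variation distance between $\frac12N(\ell,1)+\frac12N(-\ell,1)$ and $N(0,1+\ell^2)$ is at most
\[
\tfrac12\Big(\cosh\ell^2-2e^{\ell^4/2}+(1-\ell^4)^{-1/2}\Big)^{1/2}\le0.22\,\ell^4\qquad(\ell^4\le0.05).
\]
After whitening the Gaussian part of $(\la,\lb,\lc)$, the two signs multiply vectors of squared lengths
\[
\tfrac95\omega^2+(\omega_0-\tfrac95\omega k_1)^2/\nu^2\le0.222,\qquad \omega_0^2/\nu^2\le0.09 .
\]
For the first bound, the second summand is at most $0.36^2/1.375$ if $k_1\le\frac14$, and at most $0.25^2$ otherwise. The replacement therefore costs at most $0.013$ on each class.

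\emph{Orthant probabilities.} Now $(\la,\lb,\lc)$ is centered Gaussian, with
\[
\E\la^2=1,\quad \E\la\lb=0,\quad \E\lb^2=0.6262\ldots,\quad \E\la\lc=k_0,\quad k:=\E\lb\lc\in[k_1,0.6],\quad \E\lc^2\in[1.5,1.68].
\]
Write $[X,Y]$ for the arcsine of the correlation. A trivariate orthant has probability $\frac18+\frac1{4\pi}\sum_{i<j}[X_i,X_j]$. The first event says that $0$ or $\la$ is the largest of $0,\la,\lb,\lc$. The second says that $0$ or $\lb$ is. Since $[\la,\la-\lb]+[\lb,\lb-\la]=\pi/2$, their probabilities add up to $\frac12+\frac1{4\pi}(\frac\pi2+\Sigma_{+-}+\Sigma_{-+})$, where, on the respective classes,
\begin{align*}
\Sigma_{+-}&=[\la,\lc]+[\la,\la-\lc]+[\lb,\lc]+[\la-\lb,\la-\lc],\\
\Sigma_{-+}&=[\la,\lc]+[\lb,\lc]+[\lb,\lb-\lc]+[\lb-\la,\lb-\lc].
\end{align*}
If $0\le\E XY\le\E X^2$, subadditivity of $\arctan$ gives $[X,Y]+[X,X-Y]\ge\arctan\sqrt{\E X^2/\E Y^2}$.

On $C_{+-}$ we have $k\ge\max(0,0.24-D)$. Using also $\arcsin u\ge u$ for $u\ge0$,
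\[
\Sigma_{+-}\ge0.657+\frac k{1.026}+\frac{0.89+k}{2.088}\ge1.431-1.45D .
\]
On $C_{-+}$, the first and last terms of $\Sigma_{-+}$ are nonnegative. If $k\ge0$, the middle two add up to at least $0.548$. If $-\frac18\le k<0$, then $\E(\lb-\lc)^2\le1.6^2$, and the last three terms are at least $-0.13$, $0.49$ and $0.30$. In both cases $\Sigma_{-+}\ge0.548$. Altogether,
\[
S\ge\frac{1+D}4+\frac12+\frac{3.549-1.45D}{4\pi}-0.026-0.107D\ge1.006 .
\]

(c) At $\beta=0$ we have $S=\frac54-\Lambda(0)$, so $\Lambda(0)<\frac14$. The function $\Lambda$ is continuous and increases strictly from $-\frac14$ to $1$. So the left side of \eqref{eq:root} is strictly increasing in $\eta$. It equals $-4\gamma\Lambda(0)<0$ at $\eta=0$, and its limit at $\infty$ exceeds $\frac54(1-\gamma)$. Existence, uniqueness and continuity follow.
\end{proof}

\section{Proofs of Main Results}\label{app:B}
Let $x^*=\one_{P_1}-\one_{P_2}$ and $h=H(x^*)=A^\circ x^*$. We continue to condition on a pairing whose four classes have sizes $n/8+O(\sqrt n)$.

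To follow the algorithm for all time, we need a much smaller exceptional set than Lemma~\ref{lem:graph}(a) provides. We attach a vector $\Theta_i$ to each pair in one of two ways.
\begin{enumerate}
\item[(i)] $d=O(n^{1/3})$, and $\Theta_i=(a_i,b_i,c_i)$ as in Appendix~\ref{app:A}.
\item[(ii)] $d=o(\sqrt n)$, and $\Theta_i=(h_{z_i},h_{y_i},h'_{z_i},h'_{y_i})$ with $h'=A^\circ\bar x$. Here the entries of $\bar x\in[-1,1]^n$ on pair $j$ are a $C$-Lipschitz function of $(h_{z_j},h_{y_j},J_j)$.
\end{enumerate}
Suppose $\Theta_i/\sqrt d$ has a limiting empirical law. Let $\phi_0$ be a $[-1,1]^2$-valued function that is constant on the cells cut out by finitely many hyperplanes, each of limiting mass zero. Call $X\in[-1,1]^n$ \emph{$\delta$-close to $\phi_0$} if it differs from $\phi_0(\Theta_i/\sqrt d)$ by at most $\delta$ on every pair for which $\Theta_i/\sqrt d$ is at distance at least $\delta$ from the hyperplanes.

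\begin{lemma}[Local averaging]\label{lem:local}
For each $\eps>0$ there is $\delta>0$ such that whp every $X$ that is $\delta$-close to $\phi_0$ satisfies $|(WX)_v|\le\eps d$ for all but $2nd^{-20}$ nodes.
\end{lemma}
\begin{proof}
For a bounded Lipschitz $\phi$, let $[\phi]$ be the vector with entries $\phi(\Theta_i/\sqrt d)$ on pair $i$. We first prove the bound for $[\phi]$, with $nd^{-20}$ exceptions.

\emph{Short paths.} Form a graph on the pairs, with $i\sim j$ if some edge joins them. Let $n_{ij}$ count the paths from $i$ to $j$ of length at most $3$ in case (i), and at most $2$ in case (ii). If $d<n^{1/30}$, then $\max_jn_{ij}\le1$ except with probability $O(d^6/n)=O(d^{-24})$.

Suppose $d\ge n^{1/30}$. Two given pairs are joined by $l$ internally disjoint paths of one of these lengths with probability at most $C^l/l!$. So whp no such family has more than $\log n$ members. Every path of length $3$ meets the interior of a maximal family, and each interior pair lies on at most $2\log n$ such paths. Hence whp $n_{ij}\le C\log^2n\le d^{1/4}$ for all $i,j$.

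\emph{Deleting a pair.} Fix a node $v$ in pair $i$. Delete the edges of $A^\circ$ that meet this pair, and mark the resulting quantities with hats. The updates defining $\Theta$ are Lipschitz and use only neighboring values. Indeed, the terms $\lambda\sum_wx_w$ are constant for $x^0$ and vanish for $x^1,x^2$. For $j\ne i$, following the changes along walks from $i$ gives
\[
|\Theta_j-\hat\Theta_j|\le Cn_{ij}+C\,1_{j\sim i}\deg(j)\,e^{-2t|\hat a_j|}.
\]
The last term is present only in case (i). It accounts for the walks $i,j,l,j$ and uses \eqref{eq:der}. It is at most $1$ unless $j$ belongs to
\[
T_i=\{j\ne i:\widehat{\deg}(j)>d^2\text{ or }|\hat a_j|\le d^{1/4}\}.
\]
In case (ii), put $T_i=\emptyset$. Since $|a_j-\hat a_j|\le2$, equation \eqref{eq:llt} and Markov's inequality show that whp $|T_i|\le nd^{-1/8}$ for all $i$ at once.

When $\max_jn_{ij}\le d^{1/4}$, we obtain
\[
|(W[\phi])_v|\le|(W[\hat\phi])_v|+Cd^{-1/4}(\deg v+d)+C\,\#\{j\in T_i:j\sim i\}.
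\]
Both $[\hat\phi]$ and $T_i$ are independent of the deleted edges. If $|T_i|\le nd^{-1/8}$, then \eqref{eq:bern} and Chernoff's bound show that the right side exceeds $\eps d$ with conditional probability at most $e^{-d/C}$. So, on the whp events above, the expected number of exceptional nodes is $O(nd^{-24})$. Markov's inequality proves the claim for $[\phi]$.

\emph{Discontinuous functions.} Choose a Lipschitz $\phi$ with values in $[-1,1]^2$ that equals $\phi_0$ at distance at least $\delta$ from the hyperplanes. Choose a Lipschitz $\phi_1$ with entries in $[\delta,2]$, equal to $2$ within distance $\delta$ and to $\delta$ beyond distance $2\delta$. Every $\delta$-close $X$ satisfies $|X-[\phi]|\le[\phi_1]$. Hence, entrywise,
\[
|WX|\le|W[\phi]|+|W[\phi_1]|+2p\|[\phi_1]\|_1 .
\]
For small $\delta$ the last term is whp at most $\eps d/3$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cycle}}]
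\emph{The reference orbit.} Let $\bar x$ be the vector produced by the logits $(h_{z_i}-J_i,\,h_{y_i}-J_i,\,h_{z_i}+h_{y_i})$. These give the configuration $(s,s')$ a weight proportional to $\exp\{t(h_{z_i}s+h_{y_i}s'+J_iss')\}$, so $\bar x$ is an odd function of $(h_{z_i},h_{y_i})$.

By \eqref{eq:split} and \eqref{eq:llt}, the vector $(h_{z_i},h_{y_i})$ is within total variation $O(\sqrt{d/n})$ of two independent copies of $N$. It is independent of $J_i$. Hence $\E\bar x_v=O(\sqrt{d/n})$. Different pairs share four edge variables, so their covariances are $O(d/n)$. Therefore
\begin{equation}\label{eq:small}
m(\bar x),\ r(\bar x)=O_P(\sqrt{d/n})=o_P(d^{-1/2}).
\end{equation}
It follows that $H(\bar x)$, $h'=A^\circ\bar x$ and $W\bar x$ agree entrywise up to $o_P(\sqrt d)$.

Apply Lemma~\ref{lem:se} with $\xi^0=x^*$ and $\xi^1=\operatorname{sgn}g^0$. The empirical law of $(h_z,h_y,h'_y)/\sqrt d$ converges to that of independent unit-variance Gaussians $(g_z,g_y,g')$, with means $0,0,-2\varphi(0)$, independent of the labels. So the logits $(h_z,h'_y,h_z+h_y)$ give limiting overlap $0$ and limiting imbalance
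\begin{align*}
m_*&=\PP\big(g_y>0,\ g_z+g_y>\max(0,g')\big)-\PP(g_z<0,\ g_z+g_y<0,\ g'<0)\\
&=\PP(g_y>0,\ 0<g'<g_z+g_y)\in(0,\tfrac12).
\end{align*}
The second line uses the symmetry $(g_z,g_y)\mapsto(-g_y,-g_z)$. Fix $\alpha<\frac12\kappa\gamma(1-2m_*)$, and take $\eps$ small compared with $\alpha$ and $\kappa\gamma m_*$.

\emph{Stability.} Put $M=nd^{-10}$. We work on the whp events of Lemma~\ref{lem:graph}, of Lemma~\ref{lem:local} in case (ii) for the two reference triples of logits, and of the limits above. By \eqref{eq:bern}, we may also assume $|Wx^*|,|W\one|\le\eps d$ outside $ne^{-d/C}$ nodes. What follows is deterministic and uniform over the state.

\emph{Steps $k$ to $k+2$.} A reset gives $\|x^k-x^*\|_1=O(M)$. By Lemma~\ref{lem:graph}(c), $|H(x^k)|\le C\eps d$ outside $o(M)$ nodes. So $a$ still dominates outside $O(M)$ pairs after step $k+1$, and by the same argument after step $k+2$. Thus $\|x^{k+j}-x^*\|_1=O(M)$ for $j=0,1,2$.

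\emph{Step $k+3$.} All three logits have now been computed from these vectors. Lemma~\ref{lem:graph}(b) gives
\begin{equation}\label{eq:k3}
\|x^{k+3}-\bar x\|_1=O(dM).
\end{equation}
By Lemma~\ref{lem:graph}(c), the logits are within $2d^{1/4}$ of those defining $\bar x$ outside $o(M)$ pairs. So $x^{k+3}$ is a vector covered by Lemma~\ref{lem:local}, plus a vector of $\ell_1$ norm $o(M)$. Its imbalance and overlap are $o(1)$. Lemmas~\ref{lem:local} and~\ref{lem:graph}(c) now give $|H(x^{k+3})|\le C\eps d$ outside $o(M)$ nodes.

\emph{Step $k+4$.} By the preceding bounds, $|a_i|,|b_i|\le C\eps d$ outside $o(M)$ pairs. Apply Lemma~\ref{lem:graph}(c) to \eqref{eq:k3} with $L=d^{1/4}$. It shows that the logits are within $o(\sqrt d)$ of $(h_z,h'_y,h_z+h_y)$ outside $O(d^{3/4}M)$ pairs. Hence $x^{k+4}=X+\xi$, where $X$ is covered by Lemma~\ref{lem:local} and $\|\xi\|_1=O(d^{3/4}M)$. Also $m(X)=m_*+o(1)$ and $r(X)=o(1)$.

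\emph{Step $k+5$.} Lemma~\ref{lem:graph}(c) with $L=\eps d$ gives $|H(\xi)|\le\eps d$ outside $O(d^{-1/4}M)$ nodes. By \eqref{eq:dec}, $|c_i-2\kappa\gamma m_*d|\le C\eps d$ outside $o(M)$ pairs. So $c$ dominates, and $\|x^{k+5}-\one\|_1=o(M)$.

\emph{Step $k+6$.} It follows that $|a_i-\kappa\gamma d|\le C\eps d$ outside $o(M)$ pairs. Outside $o(M)$ pairs in total,
\[
a_i-\max(0,b_i,c_i)\ge\big(\kappa\gamma(1-2m_*)-C\eps\big)d\ge\alpha d .
\]
This is an $\alpha$-reset. The remaining assertions were obtained along the way.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Use the reduction at the start of Appendix~\ref{app:A}. We show that $\mathcal F(\eps)$ holds whp if $\eta<\eta_*$, and that $\mathcal S(\eps)$ holds whp if $\eta>\eta_*$. The two events are disjoint for small $\eps$, and $Z$ is the absolute value of a standard normal variable. So this proves the theorem.

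Let $M_\pm(x)$ be the mean of $x$ over $V_\pm$, and let $\E_{++}$ and so on denote averages over classes. We suppress $o_P(1)$ terms, and strict inequalities hold with a margin bounded away from zero. Then
\begin{gather*}
4M_+=\E_{++}(x_z+x_y)+\E_{+-}x_z+\E_{-+}x_y,\qquad 4M_-=\E_{--}(x_z+x_y)+\E_{+-}x_y+\E_{-+}x_z,\\
x_z+x_y=2(Q^{11}-Q^{00}),\qquad s_\pm=\tfrac{1+\gamma}2M_\pm-\tfrac{1-\gamma}2M_\mp .
\end{gather*}
In particular $s_+\le1$ always, and $M_+\ge0>M_-$ implies $s_+>0>s_-$. Unless exceptions are counted, statements about logits refer to all but $o(n)$ pairs; see Lemma~\ref{lem:graph}(a).

\medskip\noindent\textbf{The end of the first meta iteration.}
If $\eta<\infty$, then $\beta=0$, and Lemmas~\ref{lem:two} and~\ref{lem:law} give
\[
M_\pm(x^3)=\tfrac12[\Lambda(\pm2\eta)+\Lambda(0)].
\]
So $s_+(x^3)\ge\gamma\Lambda(0)>0$, and $-4s_-(x^3)$ is the left side of \eqref{eq:root}. Thus $s_-(x^3)$ has the sign of $\eta_*-\eta$.

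If $\eta=\infty$ and $\beta<\infty$, then $\sqrt d\,r(x^2)\to\infty$. For $\beta=0$ this follows from Lemma~\ref{lem:two}. For $\beta>0$ we have $r(x^2)=\frac12\E[\sigma_y\psi(\tb)]>0$. Hence $c/\sqrt d\to\infty$ on $C_{++}$ and $c/\sqrt d\to-\infty$ on $C_{--}$. This gives $M_+(x^3)\ge0$, and $4M_-(x^3)=2(1-S)<0$ by Lemma~\ref{lem:ineq}(b).

If $\beta=\infty$, Lemma~\ref{lem:one} gives $\sigma_yb/\sqrt d\to\infty$ and $b=o(d)$. The law of $a/\sqrt d$ is asymptotically standard normal on each class, so $r(x^2)=3/8$. After step 3, $c$ dominates on $C_{++}$ and $b$ dominates on $C_{-+}$. Also $\E_{--}Q^{00}=\frac12$ and $\E_{--}Q^{11}=0$. Hence $M_+(x^3)\ge0$ and $M_-(x^3)\le-\frac14$.

\medskip\noindent\textbf{Cycling when $\eta<\eta_*$.}
Here $d=O(n^{1/3})$ and $s_\pm(x^3)>0$. Lemma~\ref{lem:local} in case (i) applies to each of $x^1,x^2,x^3$. The signal terms in the logits of steps 2 and 3 are $o(d)$, while that of step 4 is positive and of order $d$. So step 4 ends in an $\alpha$-reset for all small $\alpha$. Proposition~\ref{prop:cycle} gives $\mathcal F(\eps)$.

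\medskip\noindent\textbf{The second meta iteration when $\eta>\eta_*$.}
In every case $s_+(x^3)>0>s_-(x^3)$. The logit $b$ from step 2 is $o(d)$. The logit $c$ from step 3 is $o(d)$ on mixed pairs, and on all pairs if $\eta<\infty$. Let $\varpi$ be the limiting fraction of $C_{--}$ on which this $c$ is positive. Then $\varpi=\PP(\lc>2\eta)<\frac12$ if $\eta<\infty$, and $\varpi=0$ otherwise.

\emph{Step 4.} Now $a$ is of order $d$ and has the sign of $\sigma_z$. So $C_{+-}$ is labeled correctly, and $x_z=1$ on $C_{++}$. This gives $M_+\ge0$ and
\[
4M_-=2\E_{--}(Q^{11}-Q^{00})+2\E_{-+}Q^{11}-2 .
\]
If $\eta<\infty$, then $\E_{--}Q^{11}\le\varpi$ and $\E_{-+}Q^{11}\le\PP(\lc>0)=\frac12$. If $\eta=\infty$, then $\E_{--}Q^{11}=0$ and $\E_{--}Q^{00}\ge\frac12$. In both cases $M_-<0$.

\emph{Step 5.} Now $b$ is of order $d$ and has the sign of $\sigma_y$. Both mixed classes are labeled correctly, and
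\[
M_+=\tfrac12+\tfrac12\E_{++}Q^{11},\qquad M_-=-1+\varpi .
\]
If $\eta<\infty$, then $\E_{++}Q^{11}=0$. If $\eta=\infty$, then $\varpi=0$. In both cases $m(x^5)\le0$, $s_+(x^5)>\frac12$ and $s_-(x^5)<0$.

\emph{Step 6.} The signal part of $c/(\kappa d)$ is $2s_+>1$ on $C_{++}$, is $2\gamma m\le0$ on mixed pairs, and is $2s_-<0$ on $C_{--}$. The signal parts of $a/(\kappa d)$ and $b/(\kappa d)$ are at most $1$ and have the correct signs. So on every class the signal parts favor the true configuration by a margin of order $d$. This remains true if any of the three is replaced by the corresponding entry of
\begin{equation}\label{eq:truth}
\kappa d\,(\sigma_z,\ \sigma_y,\ \sigma_z+\sigma_y).
\end{equation}

\medskip\noindent\textbf{Later iterations.}
Since $\eta>0$, we have $d\ge n^{1/3}/C$. By \eqref{eq:bern}, $\|W\sigma\|_\infty=o(d)$ whp. We also use \cite[Theorem 5.2]{lr}: if edges are independent with probabilities at most $d'/n$, and $d'\ge\log n$, then the centered adjacency matrix has norm $O(\sqrt{d'})$ whp. So $\|W\|\le C\sqrt d$.

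Fix a small $\delta>0$. For $k\ge4$, let $B_k$ count the pairs whose logit at step $k$ differs by more than $\delta d$ from its nominal value. The nominal value is the signal part for $k\le6$, and is given by \eqref{eq:truth} for $k\ge7$. The norm bound gives $B_4,B_5,B_6\le Cn/d$. For $k\ge6$, the margin and the norm bound give inductively
\[
\|x^k-\sigma\|_2^2\le C(B_k+B_{k-1}+B_{k-2})+ne^{-d/C}=o(n),\qquad B_{k+1}\le\frac Cd\|x^k-\sigma\|_2^2 .
\]
Thus for each fixed $l\ge2$, $B_k=O(n/d^{\,l-1})$ uniformly in $k\ge3l-2$. These integers vanish once $d^{\,l-1}\gg n$, which holds for $l=5$.

From then on, all logits are within $\delta d$ of \eqref{eq:truth}. Each node then receives the wrong label with variational probability $\exp\{-2t\kappa d+O(\delta d)\}$. Since $2t\kappa d=tn(p-q)$ and $\delta$ is arbitrary, $\mathcal S(\eps)$ follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:mu}}]
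By \eqref{eq:dec} and \eqref{eq:bern}, the first logit is within $\eps d$ of $\kappa\gamma(2\mu-1)d$ outside $ne^{-d/C}$ pairs. If $\mu>\frac12$, step 1 already ends in a reset.

Let $\mu<\frac12$. By Lemma~\ref{lem:graph}(b), the following identities hold up to $\ell_1$ errors $ne^{-d/C}$:
\[
x^1=-\tfrac13x^*,\qquad b_i=-\tfrac13h_{y_i}-J_i,\qquad x^2=\bar x,\qquad c_i=h'_{z_i}+h'_{y_i}.
\]
Here $\bar x_{z_i}=-\bar x_{y_i}=F_t(-\infty,-\frac13h_{y_i}-J_i)$ and $h'=A^\circ\bar x$. We have $m(\bar x)=0$. The means $\E\bar x_{y_i}$ agree up to $O(\sqrt{d/n})$, so the argument for \eqref{eq:small} gives $r(\bar x)=o_P(d^{-1/2})$.

Apply Lemma~\ref{lem:se} with $\xi^0=x^*$ and $\xi^1_y=-\xi^1_z=1_{g^0_y<0}$. The terms proportional to $\xi^0$ cancel in $c$. The limit of $(b,c)/\sqrt d$ is centered Gaussian and independent of the labels, with variances $\frac19$ and $1$ and covariance $\frac16$. Therefore $r(x^3)\to0$ and
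\[
m(x^3)\to\frac1{2\pi}\Big(\arcsin\frac5{2\sqrt7}-\arcsin\frac12\Big)>0,
\]
which is the limiting frequency of $\{c>b^+\}$ minus that of $\{b<0,c<0\}$. By \eqref{eq:bern} and Lemma~\ref{lem:local} in case (ii), step 4 ends in a reset. Proposition~\ref{prop:cycle} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:robust}}]
The arguments above use $t$ and $\lambda$ only through \eqref{eq:dec} and \eqref{eq:par}, and the bound $q<\lambda<p$ that \eqref{eq:par} implies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{blei} D. M. Blei, A. Kucukelbir and J. D. McAuliffe. Variational inference: a review for statisticians. \emph{J. Amer. Statist. Assoc.} 112, 2017.
\bibitem{bickel} P. Bickel, D. Choi, X. Chang and H. Zhang. Asymptotic normality of maximum likelihood and its variational approximation for stochastic blockmodels. \emph{Ann. Statist.} 41, 2013.
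\bibitem{zz} A. Y. Zhang and H. H. Zhou. Theoretical and computational guarantees of mean field variational inference for community detection. \emph{Ann. Statist.} 48, 2020.
\bibitem{lile} X. Li and C. M. Le. Variational inference: posterior threshold improves network clustering accuracy in sparse regimes. arXiv:2301.04771.
\bibitem{lwy} B. Liu, J. Wang and M.-C. Yue. Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376.
\bibitem{mswy} S. S. Mukherjee, P. Sarkar, Y. X. R. Wang and B. Yan. Mean field for the stochastic blockmodel: optimization landscape and convergence issues. \emph{NeurIPS}, 2018.
\bibitem{swm} P. Sarkar, Y. X. R. Wang and S. S. Mukherjee. When random initializations help: a study of variational inference for community detection. \emph{J. Mach. Learn. Res.} 22, 2021. arXiv:1905.06661.
\bibitem{yws} M. Yin, Y. X. R. Wang and P. Sarkar. A theoretical case study of structured variational inference for community detection. \emph{AISTATS}, 2020. arXiv:1907.12203.
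\bibitem{bcott} I. Benjamini, S.-O. Chan, R. O'Donnell, O. Tamuz and L.-Y. Tan. Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{cklt} D. Chakraborti, J. H. Kim, J. Lee and T. Tran. Majority dynamics on sparse random graphs. \emph{Random Structures Algorithms} 63, 2023.
\bibitem{jaffe} S. Jaffe. A new bound in majority dynamics on random graphs. arXiv:2503.14401.
\bibitem{kt} J. H. Kim and B. Tran. A new density limit for unanimity in majority dynamics on random graphs. arXiv:2503.07447.
\bibitem{gs} G. Goel and A. Sah. Majority dynamics on sparse random graphs. arXiv:2609.14957.
\bibitem{bolt} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem{bm} M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.
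\bibitem{wzf} T. Wang, X. Zhong and Z. Fan. Universality of approximate message passing algorithms and tensor networks. arXiv:2206.13037.
\bibitem{bhx} Z. Bao, Q. Han and X. Xu. A leave-one-out approach to approximate message passing. arXiv:2312.05911.
\bibitem{lr} J. Lei and A. Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43, 2015.
\end{thebibliography}
\end{document}
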